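\documentclass[10pt,a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fomod}{\mathrm{FO}[<,\mathrm{MOD}]}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}
\newcommand{\mk}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Separability of Languages of Vector Addition Systems by Varieties of Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For a class $\C$ of regular languages, we ask whether the reachability languages of two Vector Addition Systems with States (VASSes) can be separated by a member of $\C$.
Our main result is a transfer theorem. For every variety $\C$ that is closed under concatenation or consists of group languages, this problem is decidable if, and only if, it is decidable for systems whose counters may become negative.
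We deduce that separability of VASS languages is decidable for group languages, for languages of $p$-groups and of nilpotent groups, for first order logic with modular quantifiers or with modular predicates, and for the monoids whose subgroups lie in any fixed decidable extension-closed variety of finite groups.
Decidability of regular separability, due to Keskin and Meyer, is a special case.
\end{abstract}

\section{Introduction}

This paper is about simple certificates that two Vector Addition Systems with States (VASSes) have no behaviour in common.
Languages $K$ and $L$ are \emph{$\C$-separable} if some language of the class $\C$ contains $K$ and misses $L$.
We take for $K$ and $L$ the reachability languages of VASSes, or equivalently of Petri nets, and we let $\C$ range over the classes studied in algebraic automata theory.

\paragraph{Motivation.}
When $K$ and $L$ are regular, separability is decidable for many classes of separators.
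Examples are first order logic~\cite{Henckell}, group languages~\cite{Ash}, first order logic with modular predicates~\cite{PZ}, and all classes obtained by a decidable restriction on the groups inside the syntactic monoid~\cite{GS}.
For infinite-state systems there is no comparable theory.
Regular separability is undecidable for context-free languages~\cite{SW}, and already for one counter with zero tests~\cite{CL}.

Clemente, Czerwi\'nski, Lasota and Paperman~\cite{CCLP} identified VASSes as a model for which positive results can be expected.
They decided separability of reachability sets by modular and by unary sets, that is, by finite \emph{commutative} groups and monoids, and they asked about the noncommutative case.
For arbitrary finite monoids, the answer was given by Keskin and Meyer~\cite{KM}.
Their proof starts by applying a rational transduction to both languages.
This step is not available for smaller classes of separators, since every regular language is a rational transduction of every nonempty one.
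In particular, it does not settle separability by finite groups, which is the noncommutative form of modular separability.

\paragraph{Our contribution.}
We show that, for two large families of classes, nonnegativity of counters has no influence on the decidability of separability.
Let $\C$ be a variety that is closed under concatenation or consists of group languages.
We reduce $\C$-separability of VASS languages to $\C$-separability of integer VASS languages.
We also reduce it to a question about finite automata: do two given VASSes become $\C$-separable when their counters are kept modulo a suitable number?
The reduction does not use any description of $\C$.
We then solve the latter question for the classes listed in the abstract.

As in~\cite{CCLP}, the algorithm runs two semi-decision procedures, and the difficulty is to find a finite witness of nonseparability.
The obstacle is that two words which $\C$ cannot distinguish may be different, so the two systems cannot be run in a synchronous product.
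We take two indistinguishable runs of nonstandard length.
Closure under concatenation lets us align them, and the alignment replaces the product.
From the aligned runs we extract finitely many loops that can be inserted into both runs at once, and that suffice to repair any run which is correct modulo a large number.

\paragraph{Related research.}
The closest result is that of Keskin and Meyer~\cite{KM}, who reduce regular separability of VASSes to that of integer VASSes, solved in~\cite{Parikh}.
Our proof does not use theirs. Unlike theirs, it gives no complexity bound.
Separability of VASS languages by piecewise testable languages was decided in~\cite{CMRZ}.
Apart from the class of all regular languages, we have not found the classes of Theorems~\ref{thm:monoids} and~\ref{thm:groups} treated in the literature, even for integer VASSes.

Several ingredients are borrowed.
Lemma~\ref{lem:pump} is the pumping argument of Kosaraju and Lambert~\cite{Kosaraju,Lambert}, restricted to a prescribed set of loops.
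We use the acceleration of Karp and Miller~\cite{KarpMiller}, and an induction on dimensions of vector spaces in the spirit of Leroux and Schmitz~\cite{LS}.
Linear forms that drift along runs were used for separability by Czerwi\'nski and Zetzsche~\cite{CZ}.
The applications rest on descriptions of pointlike sets~\cite{GS,PZ} and on the product theorem of Ribes and Zalesski\u{\i}~\cite{RZ1,RZ2}.

\section{Preliminaries}

\paragraph{Vector Addition Systems with States.}
A VASS $V$ over a nonempty alphabet $A$ has finite sets $Q$ of states and $D$ of counters, states $\qin,\qout$, and finitely many transitions in $Q\times(A\cup\{\varepsilon\})\times\Z^D\times Q$.
A path $\rho$ in its graph has a \emph{label} $\lambda\rho\in A^*$ and an \emph{effect} $\Delta\rho\in\Z^D$.
An \emph{accepting run} is a path from $\qin$ to $\qout$ of effect $0$, all of whose prefixes have nonnegative effect.
We consider three languages
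\[ L(V)\subseteq L_\Z(V)\subseteq L_n(V)\qquad(n\geq1). \]
The first consists of the labels of accepting runs.
The other two consist of the labels of all paths from $\qin$ to $\qout$ whose effect is $0$, respectively $0$ modulo $n$.
We call $L(V)$ a \emph{VASS language} and $L_\Z(V)$ a \emph{$\Z$-VASS language}.
It is well known that every $\Z$-VASS language is effectively a VASS language.
The \emph{modular relaxation} $L_n(V)$ is regular.
We write $\Z_n$ for $\Z/n\Z$.

\paragraph{Varieties.}
A \emph{variety} $\C$ assigns to each alphabet $A$ a Boolean algebra $\C(A)$ of regular languages, and is closed under left and right quotients and under inverse images of letter-to-letter morphisms.
This includes all varieties in the sense of Eilenberg.
It is \emph{closed under concatenation} if $K,L\in\C(A)$ and $a\in A$ imply $KaL\in\C(A)$.
Then also $KL\in\C(A)$, by closure under quotients.
A \emph{group language} is one recognized by a finite group.

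Enumerate $\C(A)$, and let $\sim_k$ be the intersection of the syntactic congruences of the first $k$ languages.
It has finitely many classes, all in $\C(A)$.
So $K$ and $L$ are not $\C$-separable exactly when for every $k$ there are $u\in K$ and $v\in L$ with $u\sim_kv$.

A \emph{variety of finite groups} $\bH$ is a class closed under subgroups, quotients and finite products.
It is \emph{extension-closed} if $N\in\bH$ and $G/N\in\bH$ imply $G\in\bH$, and \emph{decidable} if it has decidable membership.
By $\overline\bH$ we denote the regular languages whose syntactic monoids have all their subgroups in $\bH$.
They form a variety closed under concatenation~\cite{Str79}.

\paragraph{Relaxed separability.}
The \emph{relaxed $\C$-separability problem} asks, given VASSes $V_1$ and $V_2$, whether $L_n(V_1)$ and $L_n(V_2)$ are $\C$-separable for some $n$.

\section{Results}

Our main result is the following transfer theorem.

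\begin{theorem}\label{thm:transfer}
Let $\C$ be a variety that is closed under concatenation or consists of group languages.
Then $\C$-separability is decidable for VASS languages if, and only if, it is decidable for $\Z$-VASS languages.
Both problems are decidable whenever relaxed $\C$-separability is.
\end{theorem}

We apply it to both kinds of varieties.
Let $\fomod$ be first order logic with predicates for positions, and for the length, modulo any number.

\begin{theorem}\label{thm:monoids}
Separability of VASS languages by $\overline\bH$ is decidable for every decidable extension-closed $\bH$.
So is separability by $\fomod$.
\end{theorem}

For solvable groups, $\overline\bH$ is first order logic with modular quantifiers.
Restricting the primes that divide the orders of the groups restricts the moduli, down to plain first order logic when no prime is allowed.
The logic $\fomod$ defines exactly the regular languages in $\mathrm{AC}^0$. See~\cite{Str94} for these facts.
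For the variety of all finite groups we recover the decidability result of~\cite{KM}.

The \emph{pro-$\bH$ topology} on a free group is the coarsest one that makes all morphisms to the discrete groups of $\bH$ continuous.

\begin{theorem}\label{thm:groups}
Separability of VASS languages by languages recognized by groups in $\bH$ is decidable when $\bH$ consists of all finite groups, of the finite $p$-groups, or of the finite nilpotent groups.
It is also decidable for every nontrivial decidable extension-closed $\bH$ for which pro-$\bH$ closures of finitely generated subgroups of free groups are computable.
\end{theorem}

Section~\ref{sec:relaxed} decides relaxed separability for all these classes, so that both theorems follow from Theorem~\ref{thm:transfer}.
The latter is proved in Sections~\ref{sec:schemes}--\ref{sec:group}, which do not depend on Section~\ref{sec:relaxed}.
Throughout, the input VASSes $V_1,V_2$ have disjoint sets of states $Q_1,Q_2$ and of counters $D_1,D_2$, and $D=D_1\cup D_2$.

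\section{Separability of modular relaxations}\label{sec:relaxed}

For an extension-closed $\bH$, let $\pi$ be the set of primes $p$ with $\Z_p\in\bH$, and $\pi'$ the set of remaining primes.
Let $n_\pi$ be the largest divisor of $n$ with all prime factors in $\pi$.
Every group in $\bH$ is a $\pi$-group, and every abelian $\pi$-group is in $\bH$.

\paragraph{Group languages.}
Let $F$ be the free group on $A$.
We use the following facts on its pro-$\bH$ topology, for nontrivial extension-closed $\bH$~\cite{RZ1,RZ2,MSW}.
\begin{description}
\item[(F1)] The closure of a finitely generated subgroup is finitely generated, and the topology induced on it is its own pro-$\bH$ topology.
\item[(F2)] A product of finitely many closed finitely generated subgroups is closed. By conjugation, the same holds for their cosets.
\item[(F3)] For all finite groups, every finitely generated subgroup $S$ is closed. For $p$-groups, there is a computable finite list of finitely generated overgroups $K$ of $S$, independent of $p$, and the closure of $S$ is the largest of them such that $S$ maps onto $K/[K,K]K^p$.
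\end{description}

Form a graph that runs through $V_1$, and then backwards through $V_2$ with inverted letters.
Its paths have values in $F\times\Z^D$.
For any variety of groups $\bH$, the languages $L_n(V_1)$ and $L_n(V_2)$ are nonseparable exactly when, for every morphism $\theta$ from $F$ onto a group of $\bH$, some complete path has trivial value in $\theta(F)\times\Z_n^D$.

In a finite quotient, the paths between two vertices of a strongly connected component take the same values as the walks that may also use its edges backwards.
The values of these walks form a coset of a computable finitely generated subgroup.
Distinguishing the finitely many ways of crossing the components, and conjugating, we obtain a finite disjunction of conditions
\begin{equation}\label{eq:product}
(g,z)\in S_1\cdots S_m\quad\text{in }\theta(F)\times\Z_n^D ,
\end{equation}
where $g$, $z$ and the finitely generated subgroups $S_i\leq F\times\Z^D$ do not depend on $\theta$ and $n$.
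Any two of these quotients have a common refinement.
So the disjunction holds for all $\theta,n$ exactly when a single condition does.

Suppose that $\bH$ is nontrivial and extension-closed.
Let $K_i$ be the closure of the projection of $S_i$ to $F$, and let $\ab_i\colon K_i\to\Z^{r_i}$ be its abelianization. Put
\[ X=\{(\ab_1k_1,\dots,\ab_mk_m)\mid k_i\in K_i,\ k_1\cdots k_m=g\}. \]
The words that represent $g$ form a context-free language.
By Parikh's theorem $X$ is semilinear, effectively in the $K_i$.

\begin{lemma}\label{lem:groups}
Condition~\eqref{eq:product} holds for all $\theta$ and $n$ if, and only if, for every $n$ there are $x\in X$ and $(h_i,y_i)\in S_i$ with
\begin{equation}\label{eq:congr}
\ab_ih_i\equiv x_i \pmod{n_\pi}\ \text{ for all }i,\qquad \textstyle\sum_iy_i\equiv z\pmod n .
\end{equation}
The same is true if $n$ is restricted, on both sides, to the numbers with $n=n_\pi$.
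\end{lemma}
\begin{proof}
Suppose that~\eqref{eq:congr} has no solution for $n$.
The kernel $K_i'$ of $\ab_i$ modulo $n_\pi$ is finitely generated, and closed by (F1).
The tuples $(h_i,y_i)\in S_i$ with $\sum y_i\equiv z$ modulo $n$ yield finitely many sets $h_1K_1'\cdots h_mK_m'$, none of which contains $g$.
By (F2), some $\theta$ maps $g$ outside the image of their union. Then~\eqref{eq:product} fails for $\theta$ and $n$.

Conversely, fix $\theta$ and $n$.
Solve~\eqref{eq:congr} for $n\,|\theta(F)|$, and let $x$ come from $k_1\cdots k_m=g$.
Then $\theta(h_i^{-1}k_i)\in[\theta K_i,\theta K_i]$.
The image of $S_i$ in $\theta(F)\times\Z_n^D$ projects onto $\theta K_i$, so its commutator subgroup is $[\theta K_i,\theta K_i]\times0$.
Hence this image contains $(\theta k_i,y_i)$, and the product of these elements is $(\theta g,z)$.\qed
\end{proof}

\begin{proposition}
Relaxed separability is decidable for the classes of Theorem~\ref{thm:groups}.
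\end{proposition}
\begin{proof}
If~\eqref{eq:congr} is solvable for all $n$, then one linear component of $X$ serves all $n$, as one sees by considering $n!$.
Modulo $n$, the coefficients of its periods may be taken in $\Z$.
By the Chinese remainder theorem, we must then check that one integer linear system is solvable modulo all powers of every $p\in\pi$, and another one modulo all powers of every $p\in\pi'$.
By the Smith normal form, the set of primes for which a given system has this property is empty or cofinite, and computable.
This settles the extension-closed cases.

A finite nilpotent group and all its subgroups are the direct products of their Sylow subgroups.
So~\eqref{eq:product} holds in all nilpotent quotients exactly when, for every $p$, it holds in all quotients that are $p$-groups.
For a single $p$ this is decidable by the last sentence of Lemma~\ref{lem:groups}.
By (F3), the groups $K_i$ are the same for all $p$ above a computable threshold.
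All these primes lead to the same finite list of linear systems, and can be checked together.\qed
\end{proof}

\paragraph{Varieties determined by groups.}
Let $\bH$ be decidable and extension-closed, and $\C=\overline\bH$.
The \emph{$\bH$-kernel} of a finite group is its least normal subgroup with quotient in $\bH$.
A group equal to its $\bH$-kernel is \emph{$\bH$-perfect}.
Surjective morphisms map $\bH$-kernels onto $\bH$-kernels. Since $\bH$ is extension-closed, $\bH$-kernels are $\bH$-perfect.

Let $Q=Q_1\cup Q_2$. For a ring $R$, an \emph{$R$-relation} is a finite subset of $Q\times R^D\times Q$.
Relations are multiplied by composing triples and adding their weights.
A \emph{weighted permutation} of $P\subseteq Q$ consists of one triple $(p,z,p')$ for each $p\in P$, where $p\mapsto p'$ permutes $P$.
A path from $p$ to $q$ of effect $z$ \emph{realizes} $(p,z,q)$.
A $\Z_n$-relation is \emph{pointlike} if, for every $k$, its triples are realized by paths with labels in a single $\sim_k$-class.
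Thus $L_n(V_1)$ and $L_n(V_2)$ are nonseparable exactly when
\[ X_0=\{(\qin^1,0,\qout^1),\ (\qin^2,0,\qout^2)\} \]
is a pointlike $\Z_n$-relation.

Van Gool and Steinberg~\cite{GS} proved that the $\overline\bH$-pointlike subsets of a finite semigroup are generated from the singletons by subsets, products, and unions of $\bH$-kernels of subgroups.
Apply this to the transition monoid modulo $n$, and replace each set of relations by its union.
It follows that \emph{the pointlike $\Z_n$-relations form the least family that contains the relation realized by each word and is closed under subsets, products, and unions of $\bH$-perfect groups}.
(The last operation is sound because relating each pointlike relation to its $\sim_k$-classes is a relational morphism, and $\bH$-perfect groups are $\overline\bH$-pointlike~\cite{GS}.)

We need a description that does not depend on $n$. We first replace groups of relations by groups of permutations.

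\begin{lemma}\label{lem:perm}
Let $K$ be a group of $\Z_n$-relations with identity $E$.
There are weighted permutations $\sigma_X\subseteq X$ of a common set $P$, for $X\in K$, such that $\sigma\mapsto E\sigma E$ is a morphism from the group $\Sigma$ they generate onto $K$, sending $\sigma_X$ to $X$.
The permutation group underlying $\Sigma$ is a quotient of $K$.
\end{lemma}
\begin{proof}
Call $(p,z,q)\in X$ \emph{invertible} if $(q,-z,p)$ belongs to the group inverse $X^{-1}$.
For this it suffices that $X^{-1}$ has some triple from $q$ to $p$, because the weights of the loops of $E$ at $p$ then form a group.
Call $p,q$ equivalent if $E$ has triples from $p$ to $q$ and back, and let $P$ contain one state of each class of this partial equivalence.
Since $E=E^{|Q|}$, every triple of $E$ passes through a repeated state. So it is a product of two triples of $E$ that meet in $P$.

Let $p\in P$ and $X\in K$.
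As $(p,0,p)\in E=XEX^{-1}$, some invertible triple of $X$ leads from $p$ to a state of $P$.
This state is unique, since $X^{-1}X=E$.
Products of invertible triples are invertible, so $K$ acts on $P$.
Form $\sigma_X$ by choosing one such triple for each $p$.

It remains to show $E\sigma E=X$ for every weighted permutation $\sigma\subseteq X$ of $P$ made of invertible triples.
A triple of $X=EX$ is a triple of $E$ followed by some $(p,y,r)\in X$ with $p\in P$.
If $(p,z,q)\in\sigma$, then $(q,y-z,r)\in X^{-1}X=E$. Thus $X\subseteq E\sigma E\subseteq EXE=X$.\qed
\end{proof}

Let $\Z_{(\pi)}$ be the ring of rationals whose denominators have no prime factor in $\pi$, with the convention $\Z_{(\emptyset)}=0$.
Put $R=\Z_{(\pi)}\times\Z_{(\pi')}$ and $e=(0,1)\in R$.
We have $R/nR=\Z_n$.
By the structure of finitely generated modules over principal ideal domains, every submodule $\Lambda\subseteq R^D$ satisfies
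\begin{equation}\label{eq:closed}
\textstyle\bigcap_n(\Lambda+nR^D)=\Lambda .
\end{equation}
Let $\sigma$ be a weighted permutation over $R$ whose underlying permutation has order $t$.
For $r=a+tr'\in R$ with an integer $0\leq a<t$, let $\sigma^r=\sigma^a\tau$, where $\tau$ is $\sigma^t$ with its weights multiplied by $r'$.
Modulo $n$ this equals $\sigma^N$, for any positive integer $N\equiv r$ modulo $tn$.

The \emph{derivable} $R$-relations are generated by four rules.
\begin{description}
\item[(D1)] A finite set of triples realized by paths with a common label is derivable.
\item[(D2)] Subsets and products of derivable relations are derivable.
\item[(D3)] If a weighted permutation $\sigma$ is derivable, so is $\sigma^r$ for $r\in R$.
\item[(D4)] Let derivable weighted permutations $\sigma_1,\dots,\sigma_j$ of $P$ generate a group $\Sigma$ whose underlying permutation group is $\bH$-perfect.
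Let $\Sigma^\circ$ be generated by $[\Sigma,\Sigma]$ and $\sigma_1^e,\dots,\sigma_j^e$.
Then finite unions of elements of $\Sigma^\circ$ are derivable.
\end{description}

\begin{lemma}\label{lem:derivable}
For every $n$, the pointlike $\Z_n$-relations are exactly the reductions of the derivable relations.
\end{lemma}
\begin{proof}
In (D4), let $G$ be the reduction of $\Sigma$.
A quotient of $G$ that lies in $\bH$ is covered by the abelian normal subgroup fixing $P$ pointwise, because the permutation group is $\bH$-perfect.
So these quotients are exactly the abelian $\pi$-quotients.
The reduction of $\sigma_i^e$ is the $\pi'$-part of the reduction of $\sigma_i$.
Hence $\Sigma^\circ$ reduces to the $\bH$-kernel of $G$.
It follows that all four rules are sound.

Conversely, let $K$ be an $\bH$-perfect group of reductions of derivable relations.
By (D2), the permutations $\sigma_X$ of Lemma~\ref{lem:perm} lift to derivable ones, and (D4) applies to the lifts.
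The map $\sigma\mapsto E\sigma E$ sends the reduction of $\Sigma^\circ$ onto $K$.
So $\bigcup K$ is the reduction of a derivable relation.\qed
\end{proof}

\begin{lemma}\label{lem:localglobal}
If $X_0$ is pointlike modulo every $n$, then $X_0$ is derivable.
\end{lemma}
\begin{proof}
Consider the graph on $Q_1\times Q_2$ whose edges are the derivable relations made of one triple of $V_1$ and one of $V_2$.
The two weights together form a vector of $R^D$.
Products of edges are edges.
A loop is a weighted permutation, so by (D3) the weights of the loops at a vertex form a submodule.
Consequently, the weights of the edges between two vertices of one strongly connected component form a coset of a submodule.

Call an edge \emph{elementary} if it comes from two equally labelled paths of length at most one. There are finitely many of them.
An edge contained in a relation produced by (D3) or (D4) stays in a component, since the inverse permutations give an edge back.
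By induction on derivations, every edge is a product of elementary edges and edges inside components.
So the weights of the edges from $(\qin^1,\qin^2)$ to $(\qout^1,\qout^2)$ form a finite union of cosets of submodules.
By Lemma~\ref{lem:derivable} this union meets every $nR^D$. Then one of the cosets does, and by~\eqref{eq:closed} it contains $0$.\qed
\end{proof}

\begin{proposition}
Relaxed separability is decidable for the classes of Theorem~\ref{thm:monoids}.
\end{proposition}
\begin{proof}
For $\overline\bH$, search in parallel for a derivation of $X_0$ and for an $n$ modulo which $X_0$ is not pointlike.

The class $\fomod$ is the union over $m$ of the classes $\C_m$ generated from the letters and the conditions on length modulo $m$ by Boolean operations and concatenation.
Consider the pairs $(\ell,X)$, with $\ell\in\Z_m$, such that the $\Z_n$-relation $X$ is pointlike for $\C_m$ with labels of length $\ell$ modulo $m$.
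By Place and Zeitoun~\cite[Section~4]{PZ}, they are generated from the pairs of single words by subsets, products, and the rule that takes $(0,X)$ to $(0,E\cup EX)$, where $E$ is the idempotent power of $X$.

Take $R=\Z$, and attach a length $\ell\in\Z$ to every derivation.
It is the length of the label in (D1), it is additive under products, and (D3) multiplies it by $r$.
Replace (D4) by the rule that takes $(0,\sigma)$ to $(0,\sigma^0\cup\sigma)$, for a weighted permutation $\sigma$.
These rules are sound for all $m$ and $n$.

For completeness fix $n$.
The derivable pairs $(\ell,\sigma)$, with $\sigma$ a weighted permutation of a given set, form a group.
So the lengths of the derivable lifts of a weighted permutation over $\Z_n$ form a coset in $\Z$, if there are any.
Choose $m$ such that each of these finitely many cosets meets $m\Z$ only if it contains $0$.
Suppose that $X$ has a derivable lift of length divisible by $m$.
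Lemma~\ref{lem:perm}, applied to the group generated by $EX$, gives $\sigma\subseteq EX$ with $E\cup EX=E(\sigma^0\cup\sigma)E$.
By the choice of $m$, this $\sigma$ has a derivable lift of length $0$. So $E\cup EX$ has one of length divisible by $m$.

Thus Lemma~\ref{lem:derivable} holds for $\fomod$.
The proof of Lemma~\ref{lem:localglobal} is unchanged, since $\sigma^0\cup\sigma^{-1}$ provides the edges back.
Separability of regular languages by $\fomod$ is decidable~\cite{PZ}, so the same parallel search applies.\qed
\end{proof}

\section{Schemes}\label{sec:schemes}

We turn to Theorem~\ref{thm:transfer}.
This section concerns a single VASS with counters $D$.
We give conditions under which a path that is correct modulo a large number can be made into an accepting run by inserting loops of a prescribed kind.

A \emph{marking} $\gamma$ is a state together with a vector in $(\N\cup\{\omega\})^D$.
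We write $\gamma^\Theta$ for $\gamma$ with the counters of $\Theta$ set to $\omega$, and $\underline\gamma$ for its vector with $\omega$ replaced by $0$.
We write $\gamma\xrightarrow\rho\gamma'$ if the path $\rho$ leads from $\gamma$ to $\gamma'$ without making a counter negative, where $\omega+z=\omega$.

A \emph{scheme} consists of markings $s_1,s_1',\dots,s_m,s_m',s_{m+1}$, sets $\Theta_i\subseteq D$ and subspaces $W_i\subseteq\Q^{\Theta_i}\subseteq\Q^D$ for $1\leq i\leq m$.
Let $\Omega_i$ be the set of counters equal to $\omega$ in $s_i$.
We require that $s_1=(\qin,0)$, that $s_{m+1}=(\qout,0)$, that $s_i'$ has $\omega$ exactly on $\Omega_{i+1}$, and that $\Omega_i\cup\Omega_{i+1}\subseteq\Theta_i$.

Let $\iota_i$ embed $\Q^D$ as the $i$-th component of $(\Q^D)^m$.
The \emph{carries} are the vectors $\kappa_{i,j}=\iota_i(\mathbf 1_j)-\iota_{i-1}(\mathbf 1_j)$ for $j\in\Omega_i$, where $\mathbf 1_j$ is a unit vector.
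Let $\W$ be the span of the carries and the spaces $\iota_i(W_i)$.

A \emph{traversal} is a sequence of paths $\mu_1,\mu_1',\dots,\mu_m,\mu_m'$ with
\begin{equation}\label{eq:traversal}
s_i^{\Theta_i}\xrightarrow{\mu_i}(s_i')^{\Theta_i}\qquad\text{and}\qquad s_i'\xrightarrow{\mu_i'}s_{i+1}.
\end{equation}
Its \emph{defect} is the vector of $(\Z^D)^m$ with components $\underline{s_i}+\Delta(\mu_i\mu_i')-\underline{s_{i+1}}$.
An \emph{$i$-loop} is a path that leads from $s_i^{\Theta_i}$ to itself and has effect in $W_i$.

Let $\G$ be a set of paths that contains the empty ones and is closed under concatenation.
The scheme is \emph{perfect for $\G$} if the following hold.
\begin{description}
\item[(P1)] For each $i$ there are cycles $u_i,d_i\in\G$ with effects in $W_i$, such that $u_i$ leads from $s_i$ to some marking and has positive effect on all of $\Theta_i\setminus\Omega_i$, while $d_i$ leads from some marking to $s_i'$ and has negative effect on all of $\Theta_i\setminus\Omega_{i+1}$.
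\item[(P2)] The carries and the vectors $\iota_i(\Delta\ell)$, for all $i$ and all $i$-loops $\ell\in\G$, generate $\W$ as a convex cone.
\end{description}

\begin{lemma}\label{lem:pump}
If a scheme is perfect for $\G$, there is $n\geq1$ with the following property.
Whenever the defect of a traversal lies in $\W$ and is congruent modulo $n$ to an integer combination of carries, there are $\xi_i,\xi_i'\in\G$ such that $\xi_1\mu_1\xi_1'\mu_1'\cdots\xi_m\mu_m\xi_m'\mu_m'$ is an accepting run.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the additive monoid generated by the vectors in (P2).
For $g\in\Gamma$ we have $-tg\in\Gamma$ for some $t\geq1$, hence $-g\in\Gamma$.
So $\Gamma$ is a subgroup of full rank in the lattice of integer points of $\W$. Let $n$ be its index.
The defect $r$ then lies in $\Gamma$.
Expressing $-r$ by generators, we get $i$-loops $\ell_i\in\G$ and $h_i\in\N^{\Omega_i}$ with
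\[ r_i+\Delta\ell_i+h_i=h_{i+1}. \]
Replace $u_i,d_i$ by their $n$-th powers, and let $M$ exceed the absolute values of all entries of their effects.
The vector $\sum_i\iota_i(\Delta u_i+\Delta d_i)+M\sum\kappa_{i,j}$ lies in $\Gamma$.
Expressing its opposite, we get $i$-loops $\ell_i'\in\G$ and $h_i'\in\N^{\Omega_i}$, with all entries on $\Omega_i$ at least $M$, such that
\[ h_i'+\Delta u_i+\Delta\ell_i'+\Delta d_i=h_{i+1}' . \]
Put $\xi_i=u_i^N(\ell_i')^N\ell_i$ and $\xi_i'=d_i^N$.
Before $\xi_i$ the counters equal $\underline{s_i}+h_i+Nh_i'$, and at the end they equal $0$.

We check nonnegativity along $\xi_i\mu_i\xi_i'\mu_i'$ for large $N$.
The counters outside $\Theta_i$ follow the markings.
Let $j\in\Theta_i$.
The numbers $a=(h_i'+\Delta u_i)[j]$ and $a'=(h_{i+1}'-\Delta d_i)[j]$ are positive, and along $(\ell_i')^N\ell_i\mu_i$ the counter is at least $N\min(a,a')-O(1)$.
If $j\in\Omega_i$, then along $u_i^N$ it is at least $N\min(h_i'[j],a)-O(1)$.
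If $j\notin\Omega_i$, then the first copy of $u_i$ keeps it nonnegative by (P1), and the later copies start higher.
Symmetrically, along $d_i^N\mu_i'$ it is of order $N$ if $j\in\Omega_{i+1}$, and otherwise it is nonnegative by (P1) and~\eqref{eq:traversal}.\qed
\end{proof}

\section{Separability of VASS languages by varieties closed under concatenation}\label{sec:concat}

Under either hypothesis of Theorem~\ref{thm:transfer}, $\C$-separability of regular languages is decidable, since finite automata are VASSes without counters.
The positive semi-decision procedure searches for $\C$-separable regular languages containing $L(V_1)$ and $L(V_2)$.
The inclusions reduce to VASS reachability~\cite{Mayr,Kosaraju}.
This works for every variety.
In this section we design the negative procedure, assuming that $\C$ is closed under concatenation.

\paragraph{Nonseparability witnesses.}
Let $V$ be the asynchronous product of $V_1$ and $V_2$, with states $Q_1\times Q_2$ and counters $D$.
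The order of interleaving does not affect nonnegativity, so we view a path $\rho$ of $V$ as a pair $(\rho^1,\rho^2)$ of paths, its two \emph{sides}.
It is \emph{$k$-good} if $\lambda\rho^1\sim_k\lambda\rho^2$.
The languages $L(V_1),L(V_2)$ are nonseparable exactly when $V$ has a $k$-good accepting run for every $k$.

A \emph{link} is a set of paths $R^1\times R^2$, where $R^b$ is a regular set of paths between two states of $V_b$, and $\lambda R^1,\lambda R^2$ are not $\C$-separable.
A link thus contains a $k$-good path for every $k$, and concatenations of links are links.
We say that a link leads from $\gamma$ to $\gamma'$, or has effect in a set, if all its paths do.

Consider a scheme in $V$ where $W_i=W_i^1\oplus W_i^2$ with $W_i^b\subseteq\Q^{D_b}$.
For a subspace $U\subseteq\W$, a \emph{$U$-generator} is a carry, or a vector $g\in\W$ for which there are an index $i$, a side $b$ and links
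\[ s_i^{\Theta_i}\xrightarrow P\gamma\xrightarrow Z\gamma\xrightarrow{P'}s_i^{\Theta_i} \]
such that $Z$ and $PP'$ have effect in $W_i$, and $\iota_i(\Delta\rho^b)\in g+U$ for all $\rho\in Z$.
A \emph{witness} is such a scheme together with the following data.
\begin{description}
\item[(W1)] For each $i$, links $P_1,Z_1,\dots,P_r,Z_r,P_{r+1}$ and markings with
\[ \gamma_0=s_i,\qquad \gamma_{t-1}\xrightarrow{P_t}\delta_t\xrightarrow{Z_t}\delta_t',\qquad \gamma_r\xrightarrow{P_{r+1}}s_i^{\Theta_i}. \]
Here $\delta_t\leq\delta_t'$ have the same state, and $\gamma_t$ is $\delta_t$ with $\omega$ on the counters that are larger in $\delta_t'$.
The links $Z_t$ and $P_1\cdots P_{r+1}$ have effect in $W_i$.
The same data are given for $s_i'$, with all paths read backwards.
\item[(W2)] Subspaces $0=U_0\subseteq\dots\subseteq U_q=\W$, where $U_{t+1}$ is the sum of $U_t$ and the cone of finitely many $U_t$-generators, given with their links.
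\item[(W3)] Links $M_i,M_i'$ such that every choice of $\mu_i\in M_i$ and $\mu_i'\in M_i'$ is a traversal with defect in $\W$.
\end{description}
Witnesses can be enumerated. Being a link is decidable, and the other conditions can be checked on the Parikh images of regular sets and of their sets of prefixes.

A witness defines two VASSes $Y_1,Y_2$ over $A\cup\{\#\}$.
The system $Y_b$ guesses side $b$ of a traversal from (W3), and reads the $2m$ labels separated by $\#$.
In counters $\{1,\dots,m\}\times D_b$ it computes side $b$ of the defect.
By silent loops it may also add and subtract the carries $\kappa_{i,j}$ with $j\in D_b$.

\begin{lemma}\label{lem:key}
The following conditions are equivalent:
\begin{enumerate}
\item $L(V_1)$ and $L(V_2)$ are not $\C$-separable;
\item for some witness, $L_\Z(Y_1)$ and $L_\Z(Y_2)$ are not $\C$-separable;
\item for some witness and all $n$, $L_n(Y_1)$ and $L_n(Y_2)$ are not $\C$-separable.
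\end{enumerate}
\end{lemma}

The negative procedure enumerates witnesses and tests condition~2 or~3, according to the hypothesis.
So the lemma proves Theorem~\ref{thm:transfer} for varieties closed under concatenation.
Clearly 2 implies 3.

\begin{proof}[that 3 implies 1]
Fix $k$. We first show that the scheme is perfect for the $k$-good paths.

For (P1), choose $k$-good $p_t\in P_t$ and $z_t\in Z_t$, and let $u_i=p_1z_1^{n_1}\cdots p_rz_r^{n_r}p_{r+1}$.
Choose the exponents in the order $n_r,\dots,n_1$.
Take $n_t$ so large that the counters which first become $\omega$ in $\gamma_t$ stay nonnegative in the rest of $u_i$ and end above their values in $s_i$.
The cycle $d_i$ is obtained symmetrically.

For (P2), let $K$ be the closure of the cone in question. We show $U_t\subseteq K$ by induction on $t$.
Take a $U_t$-generator $g$ that is not a carry, say with $b=1$, and $k$-good paths $p,z,p'$ in its links.
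Let $N\geq1$ be such that all $N$-th powers in $A^*/{\sim_k}$ are idempotent.
For every $a\geq1$ the path
\[ p\cdot\big((z^1)^{aN},(z^2)^N\big)\cdot p' \]
is a $k$-good $i$-loop.
Letting $a$ grow, we get $\iota_i(\Delta z^1)\in K$, so $g\in K+U_t=K$.
Thus the cone is dense in $\W$, and a dense convex cone is the whole space.

Take $n$ from Lemma~\ref{lem:pump}.
Every $\sim_k$-class also belongs to $\C(A\cup\{\#\})$: take its inverse image under a morphism that fixes $A$ and sends $\#$ to a letter, and remove the words containing $\#$.
Hence so do the finitely many languages $K_1\#\cdots\#K_{2m}$, where the $K_j$ are $\sim_k$-classes.
By condition~3, one of them meets both $L_n(Y_1)$ and $L_n(Y_2)$.
This gives a traversal made of $k$-good paths to which Lemma~\ref{lem:pump} applies.
The resulting accepting run is $k$-good.\qed
\end{proof}

The rest of the section proves that 1 implies 2.

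\paragraph{Aligned runs.}
Code words and paths by numbers.
Let $\M$ be a countable proper elementary extension of $(\N,+,\times)$ expanded with the ternary relation $u\sim_kv$.
Objects coded in $\N$ are \emph{standard}.
Subspaces, automata and markings are always standard, and are applied to objects of $\M$ through their definitions.
From now on, \emph{bounded} means bounded by a single standard number.
Recall that $\M$ satisfies induction for sets definable with parameters. In particular, a definable set containing $\N$ has a nonstandard element.

For words of $\M$, write $u\approx v$ if $u\sim_kv$ for all standard $k$.
By condition~1, applied in $\M$ to a nonstandard $k$, there are accepting runs $\alpha^1,\alpha^2$ of $V_1,V_2$ in $\M$ with $\lambda\alpha^1\approx\lambda\alpha^2$.
The \emph{positions} of $\alpha^b$ are the numbers $0,\dots,|\alpha^b|$ of $\M$.
For pairs of positions $c\leq c'$, ordered componentwise, let $\alpha[c,c']$ be the pair of factors between them.

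\begin{lemma}
There is a chain of pairs of positions, containing the first and the last pair, in which every position of either run occurs, and such that the two labels of $\alpha[c,c']$ are $\approx$-equivalent for all its members $c\leq c'$.
\end{lemma}
\begin{proof}
Let $u_1u_2\approx v$.
For standard $k$, the product of the $\sim_k$-classes of $u_1$ and $u_2$ belongs to $\C$, so it contains $v$.
Thus the definable set of those $k$ for which $v=v_1v_2$ with $v_1\sim_ku_1$ and $v_2\sim_ku_2$ contains $\N$.
A nonstandard element of it gives $v_1\approx u_1$ and $v_2\approx u_2$.
So a finite chain with equivalent labels can be extended to include any given position.
Start with the first and the last pair, and include the countably many positions one by one.\qed
\end{proof}

Fix such a chain, and call its members \emph{cuts} and its closed intervals \emph{segments}.
The chain need not be definable in $\M$, so we apply induction in $\M$ only to the positions of one run.
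Let $x(c)$ be the vector of counter values at a cut $c$.
If the counters outside $\Omega$ are standard at $c$, let $\mk c\Omega$ be the configuration at $c$ with $\omega$ on $\Omega$.

For a subspace $U\subseteq\Q^{D_b}$, fix an integer matrix with kernel $U$, and let $\|z\|_U$ be the maximum norm of the image of $z$.
Side $b$ of a set of cuts is \emph{bounded modulo $U$} if $\|x^b(c)-x^b(c')\|_U$ is bounded for $c,c'$ in the set.

\begin{lemma}\label{lem:link}
If the counters outside $\Omega$ are bounded on a segment $[c,c']$, then $\alpha[c,c']$ belongs to a link from $\mk c\Omega$ to $\mk{c'}\Omega$.
Given finitely many pairs $(b,U)$ such that side $b$ of the segment is bounded modulo $U$, we may also require that the effect of side $b$ is constant modulo $U$ on the link.
\end{lemma}
\begin{proof}
On each side, a standard finite automaton tracks the bounded quantities and checks their final values.
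For every standard $k$, the resulting set contains a $k$-good path in $\M$, namely $\alpha[c,c']$. By elementarity it contains a standard one.\qed
\end{proof}

\paragraph{The scheme.}
Let $I$ be a nonempty convex set of cuts.
Boundedness modulo two subspaces implies boundedness modulo their intersection.
So there is a least subspace $W^b(I)$ modulo which side $b$ of $I$ is bounded. Put $W(I)=W^1(I)\oplus W^2(I)$.
Two cuts of $I$ have the same \emph{colour} if they have the same state and their vectors agree modulo $W(I)$.
There are finitely many colours.
Draw an arc from the colour of $c$ to that of $c'$ whenever $c\leq c'$ in $I$.
Call $I$ \emph{connected} if this graph is strongly connected.

\begin{lemma}
Every nonempty convex set of cuts has a finite partition into connected convex sets.
\end{lemma}
\begin{proof}
Use induction on $\dim W(I)$.
The strongly connected components of the graph divide $I$ into finitely many convex parts $I'$, and $W(I')\subseteq W(I)$.
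If the two spaces are equal, then $I'$ is connected. Otherwise the induction hypothesis applies to $I'$.\qed
\end{proof}

Partition all cuts into connected convex sets $I_1<\dots<I_m$.
These need not have endpoints.
An \emph{$i$-border}, for $2\leq i\leq m$, is a segment from a cut of $I_{i-1}$ to a cut of $I_i$.
The intersection of two $i$-borders is an $i$-border, so we may speak of all sufficiently small ones.

\begin{lemma}\label{lem:spill}
Let $X$ be a definable set of positions of $\alpha^b$ that contains all positions occurring in $I_i$.
Then $X$ contains all side $b$ positions of every sufficiently small border at either end of $I_i$, except possibly the outermost one.
\end{lemma}
\begin{proof}
Consider the left end, and fix a position occurring in $I_i$.
Let $p$ be the largest smaller position outside $X$. If there is none we are done.
Otherwise $p$ occurs in a cut before $I_i$, so all sufficiently late cuts of $I_{i-1}$ have position at least $p$ on side $b$.
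The right end is symmetric.\qed
\end{proof}

Let $W_i^b=W^b(I_i)$.
Let $\Theta_i$ be the set of counters that are not bounded on $I_i$, so that $W_i\subseteq\Q^{\Theta_i}$.
Let $\Omega_i$ be the set of counters that are not bounded on any $i$-border, and $\Omega_1=\Omega_{m+1}=\emptyset$.
A single transition has a standard effect, so Lemma~\ref{lem:spill} gives $\Omega_i\cup\Omega_{i+1}\subseteq\Theta_i$.

Choose cuts $c_i\leq c_i'$ in $I_i$, where $c_1$ is the first cut and $c_m'=c_{m+1}$ is the last one.
Using Lemma~\ref{lem:spill} again, choose them so that on $[c_i',c_{i+1}]$ the counters outside $\Omega_{i+1}$ are bounded and each side $b$ is bounded modulo $W_i^b$.
The markings
\[ s_i=\mk{c_i}{\Omega_i},\qquad s_i'=\mk{c_i'}{\Omega_{i+1}} \]
complete the scheme.
The colour of $c\in I_i$ determines $\mk c{\Theta_i}$.
Hence connectedness and Lemma~\ref{lem:link} give the following.
\begin{description}
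\item[(C)] For all $c,c'\in I_i$, in either order, there is a link from $\mk c{\Theta_i}$ to $\mk{c'}{\Theta_i}$ whose effect is $x(c')-x(c)$ modulo $W_i$.
\end{description}

For (W3), take links $M_i\ni\alpha[c_i,c_i']$ and $M_i'\ni\alpha[c_i',c_{i+1}]$ from Lemma~\ref{lem:link}, with effects constant modulo $W_i$.
Write $x(c_i)=\underline{s_i}+h_i$, where $h_i$ vanishes outside $\Omega_i$.
The traversal cut out of our runs has defect $(h_{i+1}-h_i)_i$, which in $\M$ is an integer combination of carries.
So all traversals in these links have defect in $\W$.
Moreover, the label of $\alpha^b$, with $\#$ inserted between the $2m$ factors, belongs to $L_\Z(Y_b)$ in $\M$.

No language $L\in\C(A\cup\{\#\})$ distinguishes these two words.
Indeed, the syntactic classes of $L$ restrict to languages of $\C(A)$, so corresponding factors lie in the same class.
By elementarity, $L$ does not separate $L_\Z(Y_1)$ from $L_\Z(Y_2)$.
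It remains to supply (W1) and (W2).

\begin{lemma}
The scheme admits the data of (W1).
\end{lemma}
\begin{proof}
We maintain a cut $c\in I_i$ and a set $\Omega\subseteq\Theta_i$ such that the counters outside $\Omega$, called \emph{low}, are bounded on the part of $I_i$ up to $c$.
Initially $c=c_i$ and $\Omega=\Omega_i$.

Suppose that $\Omega\neq\Theta_i$. Then the low counters are not bounded on the rest of $I_i$.
For a standard $\beta$, take a segment of $I_i$ that starts in $c$ and on which some low counter exceeds $\beta$.
On each side where this happens, take the first such position and a cut of the segment containing it.
Let $\hat c$ be the earliest of these cuts.
Then some low counter exceeds $\beta$ at $\hat c$, and the low counters are bounded on $[c,\hat c]$.

Letting $\beta$ grow, we get an increasing sequence of such cuts along which the largest low counter strictly increases.
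By Dickson's lemma, two of them, $\hat c<\check c$, have the same colour and satisfy $x(\hat c)\leq x(\check c)$ on the low counters.
At least one low counter grows. All those that grow belong to $\Theta_i$, because the colours agree.
Lemma~\ref{lem:link} gives the next links $P_t$ and $Z_t$ from $[c,\hat c]$ and $[\hat c,\check c]$, with effects constant modulo $W_i$.
Add the growing counters to $\Omega$, and continue from $\check c$.

After at most $|D|$ rounds we have $\Omega=\Theta_i$, and (C) gives the last link, back to $c_i$.
The effects of the $P_t$ sum to $0$ modulo $W_i$, since each $Z_t$ has effect in $W_i$.
The construction for $s_i'$ is symmetric.\qed
\end{proof}

\paragraph{Generating all directions.}
Suppose that a combination, with positive coefficients, of a nonempty finite family of $U$-generators outside $U$ lies in $U$.
Then adding their cone to $U$ gives a strictly larger subspace of $\W$.
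Starting from $U=0$, the next lemma therefore yields (W2), and completes the proof of Lemma~\ref{lem:key}.

\begin{lemma}
Every proper subspace $U$ of $\W$ admits such a family.
\end{lemma}
\begin{proof}
Assume that there is no such family.
Fix a side $b$, and let $T_i=\{z\in\Q^{D_b}\mid\iota_i(z)\in U\}$.
We show that $U$ contains the carries of side $b$ and that $W_i^b\subseteq T_i$ for all $i$.
As $b$ is arbitrary, this gives $U=\W$.
All positions below are those of $\alpha^b$, and $x(p)$ is its counter vector at position $p$.
Constants are standard.

\emph{Step 1: cycles of weight zero.}
Define a weighted graph on the colours of $I_i$.
Each segment of $I_i$ whose side $b$ is bounded modulo $T_i$ gives an edge between the colours of its ends.
Its weight is the effect of that side modulo $T_i$, which is standard.
By Lemma~\ref{lem:link} and (C), a closed walk of weight $z$ yields a $U$-generator equal to $\iota_i(z)$ modulo $U$.

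Suppose that two closed walks of weight zero contain edges with the same source and target, but with weights $z\neq z'$.
Exchanging these edges gives closed walks of weights $z-z'$ and $z'-z$, contrary to the assumption.
So only finitely many weights occur on closed walks of weight zero, for all $i$ together. Let $\beta$ bound their norms.

\emph{Step 2: drift.}
A \emph{block} of $I_i$ is a pair of positions $p<p'$ occurring in $I_i$, where $p'$ is the first position after $p$ with $\|x(p')-x(p)\|_{T_i}>\beta$.
Any two cuts of $I_i$ containing $p$ and $p'$ give an edge.
These edges have bounded weights, so they form a finite graph.
By Step~1, all its cycles have nonzero weight.

Consider the generators given by the simple cycles of these finite graphs, for all $i$, and the carries outside $U$.
By the assumption and Gordan's theorem, there is a rational linear form $f$ on $(\Q^D)^m$ that vanishes on $U$ and is positive on each of these finitely many vectors.
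Put $\varphi_i(p)=f(\iota_i(x(p)))$.

A standard number of consecutive blocks gives a walk in the finite graph, by choosing one cut for each endpoint.
This walk splits into simple cycles and a simple path.
So there is a standard $t$ such that $\varphi_i$ grows by at least $1$ along any $t$ consecutive blocks of $I_i$.
Now let $p\leq p'$ occur in $I_i$.
Working in $\M$, divide the interval between them into groups of $t$ blocks and a remainder.
Each group, and the remainder, has bounded effect modulo $T_i$.
Summing over the groups, we get constants $\epsilon>0$ and $C$, independent of $p$ and $p'$, with
\begin{equation}\label{eq:drift}
\varphi_i(p')-\varphi_i(p)\ \geq\ \epsilon\,\|x(p')-x(p)\|_{T_i}-C .
\end{equation}

\emph{Step 3: the total drift is bounded.}
Let $o_i$ be the position of $c_i$.
By~\eqref{eq:drift}, every position $p$ occurring in $I_i$ satisfies
\[ \varphi_i(p)\leq\varphi_i(o_i)+C\ \text{ if }p\leq o_i,\qquad \varphi_i(p)\geq\varphi_i(o_i)-C\ \text{ if }p\geq o_i . \]
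This is a definable property of $p$.
By Lemma~\ref{lem:spill} it extends, with a larger constant, to small borders at both ends of $I_i$.
So we can choose $i$-borders $B_i\subseteq[c_{i-1}',c_i]$ such that, for all positions $p$ of $B_i$,
\begin{equation}\label{eq:border}
\varphi_{i-1}(o_{i-1})-O(1)\leq\varphi_{i-1}(p),\qquad \varphi_i(p)\leq\varphi_i(o_i)+O(1).
\end{equation}
The counters outside $\Omega_i$ are bounded on $B_i$, so there we also have
\begin{equation}\label{eq:jump}
\varphi_i(p)-\varphi_{i-1}(p)=\sum_{j\in\Omega_i\cap D_b}x(p)[j]\cdot f(\kappa_{i,j})+O(1),
\end{equation}
where all terms of the sum are nonnegative.
Hence $\varphi_{i-1}(o_{i-1})\leq\varphi_i(o_i)+O(1)$.
The run starts and ends with the vector $0$, so $\varphi_1(o_1)=0$ and $\varphi_m(o_m)\leq C$.
Therefore all the values $\varphi_i(o_i)$ are bounded.

By~\eqref{eq:border} and~\eqref{eq:jump}, the functions $\varphi_{i-1}$ and $\varphi_i$, and the sum in~\eqref{eq:jump}, are now bounded on $B_i$.
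No counter of $\Omega_i$ is bounded on $B_i$.
So $f(\kappa_{i,j})=0$, and thus $\kappa_{i,j}\in U$, for all $j\in\Omega_i\cap D_b$.

Finally, every cut of $I_i$ lies between a cut of $I_i\cap B_i$ (or the first cut) and a cut of $I_i\cap B_{i+1}$ (or the last cut).
By~\eqref{eq:drift}, $\varphi_i$ is bounded on $I_i$.
By~\eqref{eq:drift} again, side $b$ of $I_i$ is bounded modulo $T_i$. This means that $W_i^b\subseteq T_i$.\qed
\end{proof}

\section{Separability of VASS languages by group languages}\label{sec:group}

Now let $\C$ consist of group languages.
The two runs cannot in general be aligned.
However, a suitable power of any loop is invisible to a given finite group, so each system can be treated on its own.

Let $V_\top$ be the one-state VASS without counters that accepts $A^*$.
A \emph{solo witness} for $V_b$ is a witness for the pair $(V_b,V_\top)$ with respect to the variety of all regular languages.
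Its \emph{system} is the first of its two VASSes $Y_1,Y_2$, with $\#$ replaced by $\varepsilon$.
Solo witnesses can be enumerated.

\begin{lemma}\label{lem:keygroup}
The following conditions are equivalent, where $Y$ and $Y'$ range over the systems of solo witnesses for $V_1$ and $V_2$, respectively:
\begin{enumerate}
\item $L(V_1)$ and $L(V_2)$ are not $\C$-separable;
\item for some $Y,Y'$, the languages $L_\Z(Y)$ and $L_\Z(Y')$ are not $\C$-separable;
\item for some $Y,Y'$ and all $n$, the languages $L_n(Y)$ and $L_n(Y')$ are not $\C$-separable.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume 1.
Take $\M$ as before, with the congruences of both $\C$ and the variety of all regular languages.
It contains accepting runs $\alpha^1,\alpha^2$ whose labels no language of $\C$ distinguishes.
Apply the construction of Section~\ref{sec:concat} to $\alpha^b$ and the run of $V_\top$ with the same label.
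It gives solo witnesses with $\lambda\alpha^1\in L_\Z(Y)$ and $\lambda\alpha^2\in L_\Z(Y')$ in $\M$.
By elementarity, 2 holds. Clearly 2 implies 3.

Assume 3, and fix $k$.
The quotient $A^*/{\sim_k}$ is a finite group.
By the proof of Lemma~\ref{lem:key}, the scheme of any solo witness is perfect for the set of all paths.
Raising cycles to the order of the group preserves (P1) and (P2).
So the scheme is also perfect for the paths $\rho$ with $\lambda\rho^1\sim_k\varepsilon$.
Since $V_\top$ has no counters, the second side of a traversal may be chosen freely from the links of (W3).
Lemma~\ref{lem:pump} thus gives an $n$ such that every word of $L_n(Y)$ is $\sim_k$-equivalent to a word of $L(V_1)$.
The same holds for $Y'$ and $V_2$.
Applying 3 to a common multiple of the two moduli, we obtain $\sim_k$-equivalent words in $L(V_1)$ and $L(V_2)$.\qed
\end{proof}

Enumerating pairs of solo witnesses gives the negative semi-decision procedure.
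This completes the proof of Theorem~\ref{thm:transfer}, and with it the proofs of Theorems~\ref{thm:monoids} and~\ref{thm:groups}.

\section{Final remarks}

For varieties closed under concatenation and for varieties of group languages, we have reduced separability of VASS languages to a problem in which the counters need not stay nonnegative.
For all classes of Theorems~\ref{thm:monoids} and~\ref{thm:groups} a separator can also be computed when it exists, by enumerating the class.

\paragraph{Complexity.}
A language is separable from $A^*$ exactly when it is empty.
So for every variety, separability of VASS languages is at least as hard as VASS reachability, and hence Ackermann-hard~\cite{CO,Leroux}.
A matching upper bound is known for regular separability~\cite{KM}.
Our extraction of witnesses is not constructive, and we prove no upper bound.

\paragraph{Other separators.}
For languages recognized by solvable groups, Theorem~\ref{thm:groups} is conditional on an algorithm for pro-solvable closures, which was asked for in~\cite{MSW}.
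Theorem~\ref{thm:monoids} needs no such assumption.
The individual levels of the dot-depth hierarchy are not covered by Theorem~\ref{thm:transfer}, since they are not closed under concatenation and the alignment of Section~\ref{sec:concat} is not available for them.

\end{document}
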